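\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\begin{document}

\title{Convex Hull Area and the Smallest Translation Cover\\ for Sets of Diameter One}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the translation version of Lebesgue's universal cover problem in the plane. We show that a convex set containing a translate of every set of diameter one has area at least $2\sqrt3+\pi/6-3=0.987700\ldots$. Equality holds only for the region swept out by a Reuleaux triangle turning inside a unit square. The lower bound uses only equilateral triangles, so the same region is also the smallest convex set in which a unit equilateral triangle can make a full turn.
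\end{abstract}

\section{Introduction}

Lebesgue's universal cover problem, posed in 1914, asks for the convex set of least area that contains a congruent copy of every planar set of diameter one. Its translation version allows neither rotations nor reflections. A \emph{translation cover} for a family of sets is a set that contains a translate of each member. All covers in this paper are convex and compact. Compactness is no restriction, since a convex set of finite positive area is bounded and has the same area as its closure.

In 1921, P\'al \cite{Pal} found the smallest translation cover for unit segments. For arbitrary sets of diameter one, Jung's disc of radius $1/\sqrt3$ is a translation cover. In the 1990s, Makeev \cite{Mak} and Bezdek and Connelly \cite{BC1,BC2} proved that it has the least perimeter. It does not have the least area, since the unit square is also a translation cover. The corners of the square can be rounded off, leaving the region $K_0$ swept out by a Reuleaux triangle turning inside it. The area of $K_0$ is
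\[
\lambda=2\sqrt3+\frac{\pi}{6}-3=0.987700\ldots .
\]
This cover is the conjectured minimizer; see \cite{BC1} and \cite[Section 11.4]{BMP}.

To our knowledge, no matching lower bound has been proved. Lower bounds for Lebesgue's original problem apply, such as $0.832$ by Brass and Sharifi \cite{BS} and the recent $0.8344$ by Mishra \cite{Mis}. However, such bounds can never exceed the area $0.84409\ldots$ of the cover of Gibbs \cite{Gib}. The estimate of Arman, Bondarenko, Prymak and Radchenko \cite{ABPR} concerns high dimensions.

Our method comes from the work of Khandhawit, Pagonakis and Sriswasdi \cite{KPS} on Moser's worm problem. It rests on two observations:
\begin{itemize}
\item A cover contains the convex hull of a few test figures, whose positions are unknown.
\item The area of this hull is at least the area of a rectangle inside it, plus the areas of triangles erected on the sides of the rectangle. Only the heights of the triangles matter, even if the triangles overlap.
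\end{itemize}

In Section 2, we state this estimate with a general convex figure in place of the rectangle. In Section 3, we apply it to four equilateral triangles. The main new step is a winding argument that chooses their common orientation so that their bases mark out an approximate unit square. We then show that the heights of the cover over the sides of this square cost more area than they can save at the corners. In Section 4, we recall why $K_0$ is a cover and conclude that it is the unique smallest one. No computer calculation is needed.

\section{Estimating area of a convex set from its heights}

We write $\mu(S)$ for the area of the convex hull of a bounded planar set $S$.

\begin{defin}
Let $L\subset K$ be convex bodies and let $e$ be a segment in the boundary of $L$. The \emph{height} $h_e(K)$ is the distance from the line of $e$ to the supporting line of $K$ with the same outer normal.
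\end{defin}

The next two statements extend \cite[Proposition 2.3]{KPS}. They follow from standard properties of the mixed area $V(K,L)$: it is monotone and Minkowski additive in each argument, and $V(K,K)=\mu(K)$ \cite[Chapter 5]{Sch}. Mixed areas also appear in the recent study \cite{Kha} of related placement problems.

\begin{lem}\label{heights}
Let $L\subset K$ be convex bodies, and let $e_1,\dots,e_m$ be non-overlapping segments in the boundary of $L$. Then
\[
\mu(K)\ge\mu(L)+\frac12\sum_i|e_i|\,h_{e_i}(K).
\]
\end{lem}

\begin{proof}
Let $s_K$ and $s_L$ be the support functions, and let $n$ be the outer unit normal of $L$. Integrating with respect to arc length,
\[
\mu(K)-\mu(L)\ge V(K,L)-V(L,L)=\frac12\int_{\partial L}\bigl(s_K(n)-s_L(n)\bigr).
\]
The integrand is non-negative, and it equals $h_{e_i}(K)$ on $e_i$.
\end{proof}

\begin{prop}\label{para}
Let the convex body $K$ contain a possibly degenerate parallelogram with edge vectors $a$ and $b$. Then, for any $u,v\in K-K$,
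\[
2\mu(K)\ge|\det(a,u)|+|\det(b,v)|.
\]
\end{prop}

\begin{proof}
We have $\mu(K)\ge V(K,[0,a])+V(K,[0,b])$. Since $K$ contains a translate of $[0,u]$, the first term is at least $V([0,u],[0,a])=\frac12|\det(a,u)|$. The second term is bounded in the same way.
\end{proof}

We also need to slide one part of a configuration relative to another.

\begin{lem}\label{slide}
Let $S$ and $S'$ be compact sets, each symmetric about the origin, and let $v$ be a vector. Then $\mu(S\cup(S'+tv))$ is non-decreasing for $t\ge0$.
\end{lem}

\begin{proof}
For any two compact sets, this is a convex function of $t\in\mathbb R$, by a theorem of F\'ary and R\'edei \cite{FR}; see also \cite{RS}. By symmetry it is even.
\end{proof}

We say that a point is \emph{dominated} by a set if the set has a point whose two coordinates are both at least as large. The points dominated by a convex set form a convex set.

\begin{lem}\label{dom}
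Let a compact convex set $K$ contain the upper left, lower left and lower right vertices of an axis-parallel rectangle. Then $K$ contains every point of the rectangle that is dominated by $K$.
\end{lem}

\begin{proof}
Let $Z$ be such a point and let $F$ be a linear function. If both coefficients of $F$ are non-negative, then $F(Z)\le\max_KF$ by domination. Otherwise the maximum of $F$ on the rectangle is attained at one of the three given vertices, and again $F(Z)\le\max_KF$. Hence no line separates $Z$ from $K$.
\end{proof}

\section{Lower bound for a translation cover of unit triangles}

A \emph{unit triangle} is an equilateral triangle of side one. Throughout this section, $K$ is a translation cover for the unit triangles of all orientations, and we assume that
\[
\mu(K)\le\lambda .
\]
We will show that $K$ is congruent to $K_0$. We use the constants
\[
f=1-\frac{\sqrt3}{2}=0.13397\ldots,\qquad
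g=\frac{\sqrt3-1}{2}=0.36602\ldots,\qquad
q=\frac2{\sqrt3}-1=0.15470\ldots .
\]
They satisfy
\[
f+g=\tfrac12,\qquad g-f=\tfrac32q,\qquad 2f^2=\tfrac32q^2,\qquad
2g-q=\tfrac1{\sqrt3},\qquad 2f=\tan\tfrac{\pi}{12}.
\]

\subsection{Test Figures}

In coordinates, $K_0$ is the convex hull of the four elliptic arcs
\begin{equation}\label{arcs}
\Bigl(\pm\bigl(\cos s-\tfrac12\bigr),\ \pm\bigl(\cos(\tfrac\pi6-s)-\tfrac12\bigr)\Bigr),\qquad 0\le s\le\tfrac\pi6 .
\end{equation}
Each arc is tangent to two sides of the square $[-\frac12,\frac12]^2$, at distance $f$ from a corner. It is the image of an arc of the unit circle under an affine map that halves areas. So the area between the arc and its chord is $\frac14(\frac\pi6-\frac12)$, and
\begin{equation}\label{lam}
\mu(K_0)=1-2f^2+\Bigl(\frac\pi6-\frac12\Bigr)=\lambda .
\end{equation}

Given Cartesian coordinates $(x,y)$, consider unit triangles $T_E,T_N,T_W,T_S$, each with an apex pointing east, north, west or south, respectively. The side opposite the apex is the \emph{base}, and the midpoint of the base of $T_k$ is $m_k$. Our first task is to choose the axes.

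\begin{lem}\label{align}
There are Cartesian coordinates and triangles $T_E,T_N,T_W,T_S\subset K$ such that
\[
m_W-m_E=(d_1,\delta),\qquad m_S-m_N=(\delta,d_2),\qquad
\delta\ge0,\qquad d_1+d_2\ge\frac2{\sqrt3}.
\]
\end{lem}

\begin{proof}
Identify the plane with $\mathbb C$. Let $T(\theta)$ be the unit triangle with centroid $0$ and a vertex at $e^{i\theta}/\sqrt3$. Thus $T(\theta+\frac{2\pi}3)=T(\theta)$.

Let $K_\eta$ be the closed $\eta$-neighbourhood of $K$, where $\eta>0$. There is a continuous function $z:\mathbb R\to\mathbb C$ of period $\frac{2\pi}3$ with $T(\theta)+z(\theta)\subset K_\eta$. Indeed, choose translations into $K$ on a fine periodic grid of angles and interpolate linearly. For any $\theta$, both neighbouring grid translations put $T(\theta)$ into $K_\eta$, and so do their convex combinations. Define
\[
U(\varphi)=\sum_{j=0}^3e^{-i(\varphi+j\pi/2)}\,z(\varphi+j\pi/2).
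\]
Then $U(\varphi+\frac{2\pi}3)=e^{-2\pi i/3}U(\varphi)$.

We claim that $U$ takes a value in $(-\infty,0]$. Otherwise its principal argument $\omega$ is continuous and bounded. The difference $\omega(\varphi+\frac{2\pi}3)-\omega(\varphi)$ is then continuous and congruent to $-\frac{2\pi}3$ modulo $2\pi$. It is therefore a non-zero constant, which contradicts the boundedness of $\omega$.

Choose $\varphi$ with $U(\varphi)\le0$, and let the $x$-axis have direction $\varphi$. The four angles in the sum give triangles $T_E,T_N,T_W,T_S\subset K_\eta$. Write $m_W-m_E=(d_1,\delta_1)$ and $m_S-m_N=(\delta_2,d_2)$. The centroid of a unit triangle is at distance $\frac1{2\sqrt3}$ from its base, so
\[
U(\varphi)=\Bigl(\frac2{\sqrt3}-d_1-d_2\Bigr)+i(\delta_2-\delta_1).
\]
Hence $\delta_1=\delta_2$ and $d_1+d_2\ge2/\sqrt3$. Now let $\eta\to0$ and pass to a convergent subsequence of the axis directions and the triangles. Finally, reverse the $x$-axis if necessary to make $\delta\ge0$.
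\end{proof}

We fix these coordinates and triangles. The parallelogram estimate gives a first restriction on the parameters.

\begin{lem}\label{rough}
We have $d_i>\frac25$ and $d_i+\delta<1$ for $i=1,2$. Put
\[
\tau_i=\delta/d_i,\qquad p=\tau_1\tau_2,\qquad J=1-p.
\]
Then $J>0$, and
\begin{equation}\label{tilt}
\tau_2\le\max\{2f,\,1-Jd_1\},\qquad \tau_1\le\max\{2f,\,1-Jd_2\}.
\end{equation}
\end{lem}

\begin{proof}
The bases of $T_E$ and $T_W$ span a parallelogram with edge vectors $a=(0,1)$ and $b=(d_1,\delta)$. Apply Proposition \ref{para} with $u=(1+\delta,d_2)$, which joins endpoints of the other two bases. For $v$ take either $(0,1)$ or $(-\delta,\sqrt3-d_2)$; the latter joins the apexes of $T_S$ and $T_N$. Since $\mu(K)<1$, we obtain
\begin{equation}\label{crude}
|d_1|+\delta<1,\qquad d_1(\sqrt3-d_2)+\delta+\delta^2<1 .
\end{equation}
The same inequalities hold with the indices exchanged. In particular $(\frac2{\sqrt3}-d_2)(\sqrt3-d_2)<1$, which forces $d_2>\frac25$. Likewise $d_1>\frac25$. Since the larger $d_i$ is at least $1/\sqrt3$,
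\[
\delta^2<\Bigl(1-\frac1{\sqrt3}\Bigr)^2<\frac{2}{5\sqrt3}<d_1d_2 ,
\]
and so $J>0$.

Suppose that the first inequality in \eqref{tilt} fails, and write $\tau=\tau_2$. Then $\tau>2-\sqrt3$. Also $d_1>1-\tau+\tau^2d_2$, because $Jd_1=d_1-\tau^2d_2$. Substituting this and $\delta=\tau d_2$ in \eqref{crude} gives
\[
\sqrt3(1-\tau)+d_2(\sqrt3\tau^2+2\tau-1)<1,\qquad \frac25<d_2<\frac1{1+\tau}.
\]
The first expression is affine in $d_2$. At $d_2=\frac1{1+\tau}$ it equals $\frac{\sqrt3-1+2\tau}{1+\tau}>1$. At $d_2=\frac25$ it is a quadratic in $\tau$ with minimum
\[
\sqrt3-0.4-\frac{(\sqrt3-0.8)^2}{1.6\sqrt3}>1.01 .
\]
This is a contradiction. The second inequality in \eqref{tilt} follows by symmetry.
\end{proof}

Move the origin to the intersection of the lines $m_Em_W$ and $m_Nm_S$, and introduce oblique coordinates
\[
X=x-\tau_2y,\qquad Y=y-\tau_1x .
\]
From now on we work in the $(X,Y)$-plane. We write $|S|$ for the area of a set $S$ in this plane and keep $\mu$ for the original area. Thus $|K|=J\mu(K)$.

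Let $Q$ be the square $|X|,|Y|\le\frac12$. For $k\in\{E,N,W,S\}$, let $\gamma_k$ be the signed amount by which the apex of $T_k$ passes the corresponding side of $Q$. For example, the apex of $T_W$ has $X=-\frac12-\gamma_W$. The endpoints of the bases are
\begin{equation}\label{ends}
\begin{aligned}
T_W&:\ \bigl(g-\gamma_W\mp\tfrac{\tau_2}2,\ \pm\tfrac12\bigr), &\qquad
T_E&:\ \bigl(\gamma_E-g\mp\tfrac{\tau_2}2,\ \pm\tfrac12\bigr),\\
T_S&:\ \bigl(\pm\tfrac12,\ g-\gamma_S\mp\tfrac{\tau_1}2\bigr), &
T_N&:\ \bigl(\pm\tfrac12,\ \gamma_N-g\mp\tfrac{\tau_1}2\bigr).
\end{aligned}
\end{equation}
They lie on the four side lines of $Q$, and
\begin{equation}\label{sums}
\gamma_E+\gamma_W=2g-Jd_1,\qquad \gamma_N+\gamma_S=2g-Jd_2 .
\end{equation}
We put
\[
c_k=\max\{\gamma_k,0\},\qquad S_1=c_E+c_W,\qquad S_2=c_N+c_S .
\]
Replacing each $\gamma_k$ by $c_k$ in \eqref{ends} gives eight \emph{marked points}. If $S_1,S_2<2g$, this replacement moves the two points on each line towards each other without making them meet. The marked points then lie in the convex hull of the four triangles.

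Each corner of $Q$ is associated with two marked points. Their horizontal distance $a$ and vertical distance $b$ from the corner, measured inwards, are as follows.
\begin{equation}\label{table}
\begin{array}{c|c|c}
\text{corner}&a&b\\ \hline
NE& f+c_W+\tau_2/2& f+c_S+\tau_1/2\\
NW& f+c_E-\tau_2/2& f+c_S-\tau_1/2\\
SW& f+c_E+\tau_2/2& f+c_N+\tau_1/2\\
SE& f+c_W-\tau_2/2& f+c_N-\tau_1/2
\end{array}
\end{equation}
When we sum over the corners, the terms containing exactly one $\tau_i$ cancel:
\begin{equation}\label{ab}
\sum ab=(2f+S_1)(2f+S_2)+p .
\end{equation}

\subsection{Area Estimates}

We begin with the four triangles alone. The next lemma holds for any placement of them with the given values of $d_1,d_2,\delta$, whether or not it lies in $K$.

\begin{lem}\label{octagon}
Suppose that $S_1,S_2<2g$ and that all entries of \eqref{table} are non-negative. Then
\[
J\,\mu(T_E\cup T_N\cup T_W\cup T_S)\ge1-\frac p2-\frac32(q-S_1)(q-S_2).
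\]
\end{lem}

\begin{proof}
The marked points span a convex octagon inscribed in $Q$, some of whose vertices may coincide. Its area is $1-\frac12\sum ab$. On each horizontal side of $Q$ the marked points are $2g-S_1$ apart, and on each vertical side they are $2g-S_2$ apart. The heights of the hull of the triangles over these four segments are at least the corresponding $c_k$. By Lemma \ref{heights} and \eqref{ab}, the left side is at least
\[
1-\tfrac12(2f+S_1)(2f+S_2)-\tfrac p2+\tfrac12(2g-S_1)S_2+\tfrac12(2g-S_2)S_1 .
\]
This equals the right side, because $g-f=\frac32q$ and $2f^2=\frac32q^2$.
\end{proof}

\begin{prop}\label{small}
The triangles chosen in Lemma \ref{align} satisfy
\[
\tau_1,\tau_2<2f,\qquad \tau_1^3+\tau_2^3\le0.6\,p,\qquad S_1+S_2<0.13 .
\]
\end{prop}

\begin{proof}
The sets $T_E\cup T_W$ and $T_N\cup T_S$ are both centrally symmetric. Translate the second at constant velocity so that the two centres coincide at time $t=0$ and the given placement is reached at $t=1$. By Lemma \ref{slide}, the hull has area at most $\lambda$ for all $t\in[0,1]$. The numbers $d_i,\delta,\tau_i$ do not change, and $S_1,S_2$ vary continuously. Whenever Lemma \ref{octagon} applies, it gives
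\begin{equation}\label{star}
\tfrac32(q-S_1)(q-S_2)\ \ge\ 1-\lambda+(\lambda-\tfrac12)p\ >\ \tfrac p2 .
\end{equation}

\textbf{Step 1: the placement at $t=0$.} Here $\gamma_E=\gamma_W$ and $\gamma_N=\gamma_S$. By \eqref{sums}, $S_i=\max\{2g-Jd_i,0\}<2g$. Also
\[
2(f+c_E)=2(f+c_W)=\max\{2f,1-Jd_1\}\ge\tau_2
\]
by \eqref{tilt}, and similarly for the other pair. So Lemma \ref{octagon} applies, and by \eqref{star} the numbers $S_1,S_2$ are both greater than $q$ or both less than $q$.

If both are greater, then $S_i-q=\frac1{\sqrt3}-Jd_i$. These two positive numbers have sum at most $\frac2{\sqrt3}p$, since $d_1+d_2\ge\frac2{\sqrt3}$. The left side of \eqref{star} is then at most $p^2/2\le p/2$, a contradiction. Hence $S_1,S_2<q$.

\textbf{Step 2: the tilts.} We may assume that $\delta>0$. Step 1 gives $d_i\ge Jd_i>2g-q=1/\sqrt3$. Together with \eqref{star} and \eqref{lam}, it also gives
\[
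p\le\frac{\frac32q^2-1+\lambda}{\lambda-\frac12}
=\frac{\frac\pi6-\frac12}{\lambda-\frac12}<0.0484 .
\]
Suppose by symmetry that $\tau_2\ge\tau_1$, and let $\rho=\tau_2/\tau_1$. Then
\[
1\le\rho=\frac{d_1}{d_2}<\frac{1-\delta}{d_2}<\sqrt3-\tau_2 .
\]
Thus $\tau_2^2=p\rho<0.0484(\sqrt3-\tau_2)$. If $\tau_2\ge2f$, the left side exceeds $0.0717$ while the right side is below $0.0709$. Hence $\tau_2<2f$. Since the convex function $\rho+\rho^{-2}$ is less than $2.1$ on $[1,\sqrt3]$,
\[
\tau_1^3+\tau_2^3=p\,\tau_2(\rho+\rho^{-2})\le0.6\,p .
\]

\textbf{Step 3: the placement at $t=1$.} By Step 2, the entries of \eqref{table} are positive for all $t$. If there were a first time with $\max\{S_1,S_2\}=q$, then \eqref{star} would hold at that time with left side zero. So $S_1,S_2<q$ at $t=1$ as well. Now \eqref{star} gives
\[
(q-S_1)(q-S_2)\ge\tfrac23(1-\lambda)>0.09^2 .
\]
By the inequality of arithmetic and geometric means, $S_1+S_2<2q-0.18<0.13$.
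\end{proof}

Next we bring in the triangles of all other orientations. They force $K$ to reach into the corners of $Q$. For $\epsilon=\pm1$ and $0\le s\le\frac\pi6$, define
\[
\Gamma_\epsilon(s)=\Bigl(\cos s-\epsilon\tau_2\sin s-\tfrac12,\ \ \cos(\tfrac\pi6-s)-\epsilon\tau_1\sin(\tfrac\pi6-s)-\tfrac12\Bigr).
\]
This arc runs from $(\frac12,\frac12-b_\epsilon)$ to $(\frac12-a_\epsilon,\frac12)$, where
\[
a_\epsilon=f+\epsilon\tau_2/2>0,\qquad b_\epsilon=f+\epsilon\tau_1/2>0 .
\]
Let $G_\epsilon$ be the part of the convex hull of $\Gamma_\epsilon$ in which $X\le\frac12$ and $Y\le\frac12$.

\begin{lem}\label{segments}
The set $G_\epsilon$ lies in the triangle spanned by $(\frac12,\frac12)$ and the endpoints of $\Gamma_\epsilon$. Moreover,
\[
2|G_+|+2|G_-|\ge J\Bigl(\frac\pi6-\frac12\Bigr)-0.4\,p .
\]
\end{lem}

\begin{proof}
The arc $\Gamma_\epsilon$ is the image of $(\cos s,\sin s)$ under an affine map with determinant
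\[
\Delta_\epsilon=\tfrac12(1-\tau_1\tau_2)+\epsilon\tfrac{\sqrt3}2(\tau_1+\tau_2).
\]
The number $\Delta_-$ decreases in each $\tau_i$ and vanishes at $\tau_1=\tau_2=2f$. So $0<\Delta_-\le\frac12$ and $\Delta_+>0$. Both arcs therefore turn counterclockwise and lie on the same side of their chords as $(\frac12,\frac12)$. This proves the first claim.

A subarc of parameter length $\psi$ and its chord enclose area $\frac12\Delta_\epsilon(\psi-\sin\psi)$. Since $\Delta_++\Delta_-=J$, the convex hulls of the two arcs have total area $\frac J2(\frac\pi6-\frac12)$.

All points of $\Gamma_+$ satisfy $X,Y\le\frac12$. On $\Gamma_-$ we have $X>\frac12$ exactly when $0<s<\psi$, where $\psi=2\arctan\tau_2<\frac\pi6$. So the line $X=\frac12$ cuts off area at most $\psi^3/24\le\tau_2^3/3$. Likewise the line $Y=\frac12$ cuts off at most $\tau_1^3/3$. By Proposition \ref{small}, these two losses add up to at most $0.2\,p$.
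\end{proof}

Let $H_k$ be the amount by which $K$ passes side $k$ of $Q$. For example, $\min_KX=-\frac12-H_W$. Since $K$ contains the marked points and the apexes, $H_k\ge c_k\ge0$. We can now combine the estimates.

\begin{prop}\label{final}
$J\bigl(\mu(K)-\lambda\bigr)\ge0.06\,p+0.03\,(H_E+H_N+H_W+H_S)$.
\end{prop}

\begin{proof}
At each corner of $Q$, take the $a\times b$ rectangle inside $Q$ given by \eqref{table}. Its sides are shorter than $2f+0.13<\frac12$, so the four rectangles lie in different quadrants. The octagon spanned by the marked points lies in $K$. It contains the part of $Q$ outside the rectangles, and it contains the three vertices of each rectangle other than the corner of $Q$.

Consider the north-east rectangle $R=[\frac12-a,\frac12]\times[\frac12-b,\frac12]$, where $a=a_++c_W$ and $b=b_++c_S$. For each $s\in[0,\frac\pi6]$, the cover contains a unit triangle $ABC$ with
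\[
C-B=(\cos s,\ \sin s),\qquad C-A=\bigl(\sin(\tfrac\pi6-s),\ \cos(\tfrac\pi6-s)\bigr)
\]
in the Cartesian coordinates. We have $X(B)\ge-\frac12-H_W$ and $Y(A)\ge-\frac12-H_S$. So, in the oblique coordinates, $C$ dominates $\Gamma_+(s)-(H_W,H_S)$.

Let $R_+=[\frac12-a_+,\frac12]\times[\frac12-b_+,\frac12]$, and let $\Lambda$ be the union of $G_+$ with the lower left half of $R_+$. By Lemma \ref{segments},
\[
\Lambda\subset R_+,\qquad |\Lambda|=\tfrac12a_+b_++|G_+| .
\]
Every point of $\Lambda$ is dominated by the convex hull of $\Gamma_+$. Hence every point of $\Lambda-(H_W,H_S)$ is dominated by $K$. By Lemma \ref{dom},
\begin{equation}\label{inside}
R\cap\bigl(\Lambda-(H_W,H_S)\bigr)\subset K .
\end{equation}
The translation moves a point of $\Lambda$ out of $R$ only if the point is within $H_W-c_W$ of the left side of $R_+$ or within $H_S-c_S$ of its lower side. Therefore
\[
|R\setminus K|\le ab-\tfrac12a_+b_+-|G_+|+b_+(H_W-c_W)+a_+(H_S-c_S).
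\]

Reversing one Cartesian axis changes the signs of both $\tau_i$. So the same argument applies at the other corners, with $\epsilon=+1$ at $SW$, with $\epsilon=-1$ at $NW$ and $SE$, and with the indices shown in \eqref{table}. Put
\[
D_1=H_E+H_W-S_1\ge0,\qquad D_2=H_N+H_S-S_2\ge0 .
\]
Each $H_k-c_k$ occurs at one corner of each sign, so its total coefficient is $2f$. Also $a_+b_++a_-b_-=2f^2+p/2$. Summing over the corners, and using \eqref{ab} and Lemma \ref{segments}, we obtain
\[
\begin{aligned}
|K\cap Q|\ge{}&1-2f^2+J\Bigl(\frac\pi6-\frac12\Bigr)-0.9\,p\\
&-2f(S_1+S_2+D_1+D_2)-S_1S_2 .
\end{aligned}
\]

Now apply Lemma \ref{heights} to $L=K\cap Q$ and the four segments between the marked points on the sides of $Q$. This gives
\[
J\mu(K)\ge|K\cap Q|+\tfrac12(2g-S_2)(S_1+D_1)+\tfrac12(2g-S_1)(S_2+D_2).
\]
Combining the last two inequalities with \eqref{lam},
\[
\begin{aligned}
J(\mu(K)-\lambda)\ge{}&(0.1-2f^2)\,p+(g-2f)(S_1+S_2+D_1+D_2)\\
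&-2S_1S_2-\tfrac12S_2D_1-\tfrac12S_1D_2 .
\end{aligned}
\]
Here $0.1-2f^2>0.06$ and $g-2f>0.098$. Since $S_1+S_2<0.13$ and $2S_1S_2\le\frac12(S_1+S_2)^2$, the three subtracted terms add up to at most $0.065(S_1+S_2+D_1+D_2)$. Finally, $S_1+S_2+D_1+D_2$ is the sum of the four heights.
\end{proof}

\begin{thm}\label{triangles}
A convex translation cover for all unit triangles has area at least $\lambda$. If its area equals $\lambda$, it is congruent to $K_0$.
\end{thm}

\begin{proof}
Let $K$ be such a cover with $\mu(K)\le\lambda$. Proposition \ref{final} gives $\mu(K)=\lambda$, $p=0$, and $H_k=0$ for all $k$. Then $\delta=0$, so the coordinates $(X,Y)$ are Cartesian, and all $c_k$ vanish. By \eqref{inside} and its analogues, $K$ contains the four arcs \eqref{arcs}. Thus $K\supset K_0$. Nested convex bodies of equal area coincide, so $K=K_0$.
\end{proof}

\section{Smallest translation cover of sets of diameter one}

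We now pass from triangles to arbitrary sets of diameter one. The cover $K_0$ is not new, as explained in the introduction, but we include a short verification for completeness.

\begin{prop}\label{cover}
Every body of constant width one inscribed in the square $[-\frac12,\frac12]^2$ lies in $K_0$.
\end{prop}

\begin{proof}
Let $C=(x,y)$ be a point of the body. Let $A$ and $B$ be points of the body on the lower and left sides of the square, respectively. For $\alpha,\beta>0$ and any vector $w$,
\[
\begin{aligned}
\alpha(x+\tfrac12)+\beta(y+\tfrac12)
={}&\langle C-B,\,w\rangle+\langle A-B,\,(\alpha,0)-w\rangle\\
&+\langle C-A,\,(\alpha,\beta)-w\rangle .
\end{aligned}
\]
The body has diameter one, so this is at most the sum of the distances from $w$ to $(0,0)$, $(\alpha,0)$ and $(\alpha,\beta)$. At the Fermat point of this right triangle, that sum equals
\[
\sqrt{\alpha^2+\beta^2+\sqrt3\,\alpha\beta}
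=\max_{0\le s\le\pi/6}\bigl(\alpha\cos s+\beta\cos(\tfrac\pi6-s)\bigr).
\]
By \eqref{arcs}, $\alpha x+\beta y$ is at most the support function of $K_0$ at $(\alpha,\beta)$. Symmetry and continuity give the same bound in every direction, so $C\in K_0$.
\end{proof}

\begin{thm}
The least area of a convex translation cover for the planar sets of diameter one is $2\sqrt3+\frac\pi6-3$. Up to congruence, it is attained only by $K_0$.
\end{thm}

\begin{proof}
Every set of diameter one lies in a body of constant width one \cite{MMO}. Such a body has a translate inscribed in $[-\frac12,\frac12]^2$, so $K_0$ is a translation cover by Proposition \ref{cover}. Unit triangles have diameter one, so Theorem \ref{triangles} gives the lower bound and the uniqueness.
\end{proof}

\noindent\textit{Remark}: Let $F$ be any set of diameter one that contains a unit triangle, for example the triangle itself or a Reuleaux triangle. Then $K_0$ is also the unique smallest convex set in which $F$ can make a continuous full turn. Theorem \ref{triangles} gives the lower bound. To perform the turn, enclose $F$ in a body of constant width one and rotate that body inside the square.

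\end{document}
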